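\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the biclique cover conjecture\\ for at most five colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as and Lehel conjectured that $2r-2$ monochromatic components suffice
to cover the vertices of any complete bipartite graph whose edges are colored
with $r\ge 2$ colors. Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth proved this
for $r\le 5$, treating each value of $r$ separately. We give one short proof for
all four values. A counterexample would yield $4r-3$ linearly independent
multilinear polynomials in $r-1$ variables, whereas $4r-3>2^{r-1}$ for
$2\le r\le 5$.
\end{abstract}

\section{Introduction, summary of the proof.}

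Ryser's conjecture for intersecting hypergraphs is equivalent to the assertion
that $r-1$ monochromatic components cover the vertices of any $r$-edge-colored
complete graph. This is known for $r\le 5$ (see the survey \cite{DKMS}), and
counterexamples for large $r$ have recently been announced \cite{OA}. Our
subject is the bipartite analogue, due to Gy\'arf\'as and Lehel (see \cite{GY},
\cite{CFGLT}).

We use the terminology of \cite{CFGLT}. A {\it biclique} $[X,Y]$ is a complete
bipartite graph with nonempty classes $X$ and $Y$. In an edge coloring, the
connected components of the color classes are the {\it monochromatic
components}, and the {\it width} of a color is the number of its components.

\begin{conjecture}\label{conj}
If the edges of a biclique are colored with $r\ge 2$ colors, then at most $2r-2$
monochromatic components suffice to cover its vertices.
\end{conjecture}

It is easy to find a cover with $2r-1$ components, and an example of Gy\'arf\'as
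\cite{GY} shows that $2r-2$ may be needed. We give a new proof of the following
result of Chen, Fujita, Gy\'arf\'as, Lehel and T\'oth.

\begin{theorem}\label{smallr} {\rm (\cite[Theorem 1]{CFGLT})}
Conjecture \ref{conj} is true for every $r$ with $2\le r\le 5$.
\end{theorem}

The proof in \cite{CFGLT} first reduces the problem to so-called antichain
partitions. It then shows, separately for $r=2,3,4,5$, that every such partition
has a color of width at most $2,3,4,8$, respectively. For $r=5$ this takes an
optimization in five steps, which finds nine vertices on one side of a
component, and a case analysis of the color patterns on these vertices. The
theory of looms gives other proofs for $r=3$ (Aharoni, Berger, Briggs, Guo and
Zerbib \cite{ABBGZ}) and for $r=4$ (Guo \cite{GUO}). We know of no other proof
for $r=5$.

Our proof bypasses these results on antichain partitions and looms. It starts
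instead from a second theorem of \cite{CFGLT}, which plays no part in the
original proof of Theorem \ref{smallr}. Call an $r$-coloring of a biclique a
{\it spanning partition} if all monochromatic components are bicliques and every
vertex is incident with all $r$ colors.

\begin{theorem}\label{width} {\rm (\cite[Theorem 3]{CFGLT})}
The largest possible width of a color in a spanning partition with $r$ colors is
$2^{r-1}$.
\end{theorem}

In \cite{CFGLT} the upper bound is deduced from a theorem of Alon \cite{AL}. It
can also be proved directly, by assigning one multilinear polynomial to each
component of the color and showing that these polynomials are independent. This
method is classical: see Lov\'asz, Ne\v set\v ril and Pultr \cite{LNP}, and the
related exterior algebra argument in \cite{AL}. For $r=5$ it gives width at most
$16$, exactly twice what is needed. We show that in a counterexample to Theorem
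\ref{smallr} every component, with at most one exception, contributes {\it two}
polynomials.

Section \ref{prop} collects the properties of a counterexample. Parts (a)--(c)
of Lemma \ref{basic} are the reductions of \cite[Section 2]{CFGLT}, and the
count in Lemma \ref{solid} adapts \cite[Lemma 1]{CFGLT}. Section \ref{poly}
introduces the polynomials, and Section \ref{final} proves Theorem \ref{smallr}.
The new ingredients are Lemma \ref{basic}(d), Lemma \ref{two} and the dimension
count of Section \ref{final}. Everything that we use is proved below.

\section{Properties of a counterexample, notations.}\label{prop}

Let the edges of $[X,Y]$ be colored with $1,\dots,r$. A vertex incident with no
edge of color $i$ is regarded as a one-vertex component of color $i$. This does
not affect the problem, because in a cover such a component can be replaced by
the component of any edge at that vertex. Components of different colors are
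regarded as different, even if they have the same vertices.

For a vertex $u$, let $u_i$ denote the component of color $i$ containing $u$.
The {\it blocks} of a component $C$ are the sets $X\cap C$ and $Y\cap C$. A
color {\it splits} a block if the block meets at least two components of that
color. A block is {\it solid} if no color splits it. By a {\it counterexample}
we mean a coloring with $r\ge 2$ that has no cover by at most $2r-2$ components.

\begin{lemma}\label{basic}
Every counterexample has the following properties.
\begin{itemize}
\item[\rm (a)] For $x\in X$ and $y\in Y$, we have $x_i=y_i$ if and only if $xy$
has color $i$.
\item[\rm (b)] All blocks are nonempty.
\item[\rm (c)] No block is a proper subset of another block.
\item[\rm (d)] Every component $C$ has a block that is split by all colors other
than the color of $C$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in X$ and $y\in Y$ put $F(x,y)=\{x_1,\dots,x_r,y_1,\dots,y_r\}$. The
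components $x_1,\dots,x_r$ cover $Y$, and $y_1,\dots,y_r$ cover $X$. Since
$x_i=y_i$ for the color $i$ of $xy$, the cover $F(x,y)$ has at most $2r-1$
members. In a counterexample it therefore has exactly $2r-1$ members, which
proves (a), and {\it none of them can be omitted}.

(b) A component with an empty block is a single vertex, say $x\in X$. For any
$y\in Y$ it lies in the component of the edge $xy$, so it can be omitted from
$F(x,y)$.

(c) Suppose that, say, $X\cap C\subsetneq X\cap D$ for components $C,D$. Take
$x\in (X\cap D)\setminus C$ and $y\in Y\cap C$. Then $D$ is among
$x_1,\dots,x_r$ and $C$ is not. These $r$ components cover $D\cup Y\supseteq C$,
so $C$ can be omitted from $F(x,y)$.

(d) Otherwise $X\cap C\subseteq D$ and $Y\cap C\subseteq D'$ for some components
$D,D'$ different from $C$. Take $x\in X\cap C$ and $y\in Y\cap C$. Then
$C,D,D'\in F(x,y)$, and $C$ can be omitted.
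\end{proof}

\begin{lemma}\label{solid}
In a counterexample with $r\le 5$, at most two distinct sets are solid blocks,
and all solid blocks lie in the same class of the biclique.
\end{lemma}

\begin{proof}
A solid block is contained in a block of each color, so by (c) it is a block of
each color. Hence {\it a block that meets a solid block is equal to it}. If
$A\subseteq X$ and $B\subseteq Y$ were both solid, then the component of an edge
between them would have blocks $A$ and $B$, contrary to (d). So all solid blocks
lie in one class, say in $X$.

Suppose that there are at least three of them. Fix $y\in Y$. The blocks
$X_i=X\cap y_i$ $(1\le i\le r)$ cover $X$, so every solid block is among them.
As $r\le 5$, we may renumber the colors so that $X_3,\dots,X_r$ are solid. Let
$A\subseteq X$ be any block of color $1$. If $A$ meets some $X_i$ with $i\ne 2$,
then $A=X_i$. Otherwise $A\subseteq X_2$, and $A=X_2$ by (c). Thus, by (b),
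color $1$ has at most $r\le 2r-2$ components. They form a cover, a
contradiction.
\end{proof}

\section{Polynomials and the width of a color.}\label{poly}

In this section we assume only (a) and (b). These hold both in a counterexample
and in a spanning partition.

Regard the monochromatic components as independent indeterminates, and let $K$
be the field of rational functions in them over $\mathbb{Q}$. Let $P$ be the
$K$-vector space of polynomials in new variables $t_2,\dots,t_r$ having degree
at most one in each variable. Then $\dim P=2^{r-1}$. For $y\in Y$ and $x\in X$
define
$$f_y=\prod_{i=2}^r (t_i-y_i)\in P,\qquad f_y(x)=\prod_{i=2}^r (x_i-y_i)\in K.$$
By (a), $f_y(x)$ vanishes exactly when $xy$ has one of the colors $2,\dots,r$.
In other words,
\begin{equation}\label{support}
f_y(x)\ne 0\iff \text{$x$ and $y$ lie in the same component of color $1$.}
\end{equation}

This already gives Theorem \ref{width}, whose proof is the model for Section
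\ref{final}.

\begin{proof}[Proof of Theorem \ref{width}]
Choose an edge $xy$ in each component of color $1$. By (\ref{support}), the
matrix of the values $f_y(x)$ on the chosen vertices is diagonal with nonzero
diagonal entries. So the chosen $f_y$ are linearly independent, and the width is
at most $\dim P=2^{r-1}$.

Equality holds in the doubling construction of \cite{CFGLT}. Let $X$ and $Y$ be
copies of $\{0,1\}^{r-1}$. Color $xy$ by the first position in which the two
words differ, and by $r$ if they are equal. This is a spanning partition in
which color $r$ is a perfect matching.
\end{proof}

The next lemma supplies the factor of two.

\begin{lemma}\label{two}
Let $C$ be a component of color $1$, and suppose that some color $j$ splits both
of its blocks. Then there are $y,y'\in Y\cap C$ such that $f_y$ and $f_{y'}$,
viewed as functions on $X\cap C$, are linearly independent over $K$.
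\end{lemma}

\begin{proof}
Clearly $j\ne 1$. Choose $x,x'\in X\cap C$ with $x_j\ne x'_j$ and
$y,y'\in Y\cap C$ with $y_j\ne y'_j$. By (a), the four indeterminates
$x_j,x'_j,y_j,y'_j$ are distinct. Consider the determinant
$$f_y(x)f_{y'}(x')-f_y(x')f_{y'}(x).$$
The first product has the factor $x_j-y_j$. Each factor $x'_i-y_i$ or $x_i-y'_i$
of the second product is a difference of two distinct indeterminates, and none
of these factors is $\pm(x_j-y_j)$. Substituting $y_j$ for $x_j$ therefore
annihilates the first product but not the second. Hence the determinant is
nonzero.
\end{proof}

\section{Covers for $r=2,3,4$ and $5$.}\label{final}

\begin{proof}[Proof of Theorem \ref{smallr}]
Take a counterexample with $2\le r\le 5$, and let $w$ be the width of color $1$.
The components of color $1$ form a cover, so $w\ge 2r-1$. Call such a component
{\it special} if it has a solid block, and {\it ordinary} otherwise. By Lemma
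\ref{solid} there are at most two special components, and we may assume that no
block in $Y$ is solid. We select a set $S\subseteq Y$ as follows.

\begin{itemize}
\item In an ordinary component, one block is split by all of the colors
$2,\dots,r$, by (d). The other block is not solid, so it is split by at least
one of them. Select the two vertices given by Lemma \ref{two}.
\item In the first special component, if there is one, select $y,y'\in Y$ with
$y_j\ne y'_j$ for some $j\ge 2$. The polynomials $f_y$ and $f_{y'}$ are
distinct, and both have coefficient $1$ at $t_2\cdots t_r$. Hence they are
linearly independent in $P$.
\item In the second special component, if there is one, select one vertex of
$Y$.
\end{itemize}

We claim that the polynomials $f_y$, $y\in S$, are linearly independent. Suppose
that $\sum_{y\in S}\lambda_yf_y=0$ with $\lambda_y\in K$. By (\ref{support}),
for every component $C$ of color $1$ we have
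$$\sum_{y\in S\cap C}\lambda_yf_y(x)=0\qquad\text{for all } x\in X\cap C.$$
So the coefficients vanish in each ordinary component, by Lemma \ref{two}, and
in the second special component, by (\ref{support}). Only the two polynomials of
the first special component can remain in the relation. They are independent in
$P$, so their coefficients vanish too, and the claim follows.

Consequently
$$4r-3\le 2w-1\le |S|\le\dim P=2^{r-1}.$$
For $r=2,3,4,5$ the left side is $5,9,13,17$, while the right side is
$2,4,8,16$. This contradiction proves the theorem.
\end{proof}

\end{document}
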